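\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf The Spherical Polar Busemann--Petty Centroid\\[0.15cm] Inequality without Symmetrization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize\noindent {\bf Abstract.} A short, self-contained proof of the spherical polar Busemann--Petty centroid inequality of Besau, Hack, Pivovarov, and Schuster is given. A maximizer is shown to satisfy two integral equations, and an elementary gradient estimate for the cosine transform then forces it to be a cap. No symmetrization, random approximation, or other isoperimetric inequality is used. The argument also shows that caps are the only extremal bodies.
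\end{quote}

\section{Introduction}

Among origin-symmetric convex bodies of given volume in $\R^n$, ellipsoids have the polar centroid bodies of largest volume. This \emph{polar Busemann--Petty centroid inequality} follows from Petty's centroid inequality \textbf{\cite{Petty}} and the Blaschke--Santal\'o inequality. Lutwak and Zhang \textbf{\cite{LZ}} proved it directly, in an $L_p$ form, by Steiner symmetrization, and Cordero-Erausquin, Fradelizi, Paouris, and Pivovarov \textbf{\cite{CFPP}} obtained stochastic and weighted versions from shadow systems. Recently, Gardner \textbf{\cite{Gardner}} shortened the shadow system approach to centroid inequalities. All the proofs of the Euclidean inequality that we know of involve symmetrization at some stage.

Several affine inequalities have counterparts on the sphere, including those of Blaschke--Santal\'o \textbf{\cite{GHS}}, Busemann \textbf{\cite{DKY}}, and Petty \textbf{\cite{LW}}. Besau, Hack, Pivovarov, and Schuster \textbf{\cite{BHPS}} added the polar centroid inequality to this list. They approximate weighted centroid bodies by random zonotopes, apply the rearrangement theorem of \textbf{\cite{CFPP}} and a bathtub comparison, and pass to the limit. That rearrangement theorem rests in turn on a Busemann theorem for convex measures, the Rogers--Brascamp--Lieb--Luttinger inequality, and the convergence of Steiner symmetrizations.

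The purpose of this article is to show that the spherical inequality needs none of these tools, nor its Euclidean model. Weak compactness, the tangent line inequality for a convex function, and one integration by parts suffice.

\vspace{0.2cm}

To state the results, let $n\geq 2$ and let $\sigma$ be spherical Lebesgue measure on $\SP^n\subseteq\R^{n+1}$. For $u\in\SP^n$, put $\SP_u=\SP^n\cap u^\perp$ and $\SP_u^+=\{v\in\SP^n: u\cdot v\geq 0\}$. A \emph{convex body} in $\SP^n$ is a closed set $K\neq\SP^n$ with nonempty interior which generates a convex cone. Its \emph{polar} is $K^*=\{w\in\SP^n: w\cdot v\leq 0 \mbox{ for all } v\in K\}$. We say that $K$ is \emph{centrally-symmetric with center $e$} if it is invariant under $v\mapsto v^e:=2(e\cdot v)e-v$. Such a body lies in $\SP_e^+$ or in $\SP_{-e}^+$, and the sign of $e$ is chosen so that $K\subseteq\SP_e^+$. The \emph{spherical centroids} $c_s(A)$ and $c_s(v_1,\ldots,v_N)$ are the unit vectors in the directions of $\int_A v\,d\sigma(v)$ and $v_1+\cdots+v_N$.

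\begin{defi}[\textbf{\cite{BHPS}}]
If $K\subseteq\SP^n$ is a centrally-symmetric convex body with center $e$, its spherical centroid body $\Gamma_sK$ is the convex body with
\[\bd\Gamma_sK=\{c_s(K\cap\SP_u^+): u\in\SP_e\}.\]
For $u_1,\ldots,u_N$ in the interior of $\SP_e^+$, the discrete version is the spherical convex hull
\[\Gamma_{s,e}(u_1,\ldots,u_N)=\conv\{c_s(v_1,\ldots,v_N): v_i\in\{u_i,u_i^e\}\}.\]
\end{defi}

The first of the two main results of \textbf{\cite{BHPS}} links these notions. We do not need it for the inequality, but we include its brief proof for completeness.

\begin{satz}\label{thm:approx}
Let $K\subseteq\SP^n$ be a centrally-symmetric convex body with center $e$, and let $U_1,U_2,\ldots$ be independent and uniformly distributed in $K$. Then, almost surely, $\Gamma_{s,e}(U_1,\ldots,U_N)\to\Gamma_sK$ in the spherical Hausdorff metric.
\end{satz}

Our main subject is the second result. Let $\tau$ be the measure $d\tau(v)=|e\cdot v|\,d\sigma(v)$, let $C_K^\tau$ be the cap centered at $e$ with $\tau(C_K^\tau)=\tau(K)$, and write $\Gamma_s^*K$ for $(\Gamma_sK)^*$.

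\begin{satz}\label{thm:main}
Every centrally-symmetric convex body $K\subseteq\SP^n$ with center $e$ satisfies
\[\sigma(\Gamma_s^*K)\leq\sigma(\Gamma_s^*C_K^\tau),\]
with equality if and only if $K=C_K^\tau$.
\end{satz}

The equality condition is an addition to \textbf{\cite[\textnormal{Theorem 2}]{BHPS}}. For the proof, we fix $\tau(K)$ and consider a maximizer. It is described by two functions $h$ and $k$ on the equator $\SP_e$, each of which is the cosine transform of an explicit function of the other. Differentiating these two relations gives
\[\|\nabla h\|_\infty\leq\|\nabla k\|_\infty\leq q\,\|\nabla h\|_\infty \qquad\mbox{for some } q<1.\]
Hence both functions are constant, and the maximizer is a cap.

Some of the ideas involved have been used before. Proposition \ref{prop:formula} and the proof of Theorem \ref{thm:approx} condense arguments of \textbf{\cite{BHPS}}, the latter going back to Paouris and Pivovarov \textbf{\cite{PP}}. Identifying the maximizer of a convex functional with a level set by linearization is a standard device (see Burton \textbf{\cite{Burton}} and the bathtub principle \textbf{\cite[\textnormal{Theorem 1.14}]{LL}}). Milman, Shabelman, and Yehudayoff \textbf{\cite[\textnormal{Section 9}]{MSY}} noted that the fixed point equation of the iterated Euclidean polar centroid operator is an Euler--Lagrange equation. Contraction properties of the cosine transform were used near the Euclidean ball by Ivaki \textbf{\cite{Ivaki}} and Reuter \textbf{\cite{Reuter}}. What appears to be new is the gradient estimate of Lemma \ref{lem:grad} and the observation that, on the sphere, it yields a global result.

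\section{Background material}

In this section we fix notation and recall a few textbook facts. Throughout, $e\in\SP^n$ is fixed. We use polar coordinates
\[v=(\cos r)\,e+(\sin r)\,\theta,\qquad d\sigma(v)=\sin^{n-1}r\,dr\,d\theta,\qquad r\in[0,\pi],\ \theta\in\SP_e,\]
where $d\theta$ (or $du$) is Lebesgue measure on the $(n-1)$-sphere $\SP_e$. The orthogonal projection of $v$ onto $e^\perp$ is denoted by $\bar v$. The inverse gnomonic projection
\[p(x)=\frac{e+x}{\|e+x\|},\qquad x\in e^\perp,\]
is a $1$-Lipschitz homeomorphism onto the interior of $\SP_e^+$. It takes segments to geodesic arcs and therefore commutes with convex hulls.

Every norm $h$ on $e^\perp$ is the support function of an origin-symmetric convex body $Z\subseteq e^\perp$. If $h$ is differentiable at $u\in\SP_e$, then its Euclidean gradient $Dh(u)$ is the unique point of $Z$ with outer normal $u$. Hausdorff convergence of compact convex sets in $e^\perp$ is the same as uniform convergence of their support functions on $\SP_e$. For these facts see \textbf{\cite[\textnormal{Sections 1.7 and 1.8}]{Schneider}}.

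Let $\mu$ be a finite signed measure on $\SP^n$ which is absolutely continuous with respect to $\sigma$ or to $d\theta$. By dominated convergence, $x\mapsto\int|x\cdot v|\,d\mu(v)$ is of class $C^1$ on $e^\perp\setminus\{0\}$, with
\begin{equation}\label{eq:diff}
D\int|x\cdot v|\,d\mu(v)=\int\sgn(x\cdot v)\,\bar v\,d\mu(v).
\end{equation}
In particular, the \emph{cosine transform}
\[Ta(u)=\int_{\SP_e}|u\cdot\theta|\,a(\theta)\,d\theta,\qquad u\in\SP_e,\]
of a continuous function $a$ is even and of class $C^1$. We write $\nabla$ and $\dv$ for the gradient and divergence on $\SP_e$, and $\|\nabla a\|_\infty$ for the maximum of $\|\nabla a\|$.

\section{Centroid bodies and the cosine transform}

We first express $\sigma(\Gamma_s^*K)$ as an integral over the equator. For a measurable function $f:\SP_e^+\to[0,1]$ with $\int f\,d\tau>0$, define a norm on $e^\perp$ and a functional by
\[h_f(x)=\frac{\int|x\cdot v|\,f(v)\,d\sigma(v)}{\int f\,d\tau},\qquad\qquad \Phi(f)=\int_{\SP_e}F(h_f(u))\,du,\]
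where
\[F(y)=\int_0^{\arccot y}\sin^{n-1}r\,dr,\qquad y\geq0.\]
The function $F$ is bounded, and it is convex because $F'(y)=-(1+y^2)^{-\frac{n+1}{2}}$ is increasing. When $f=\one_A$, we write $h_A$ for $h_f$.

\begin{prop}\label{prop:formula}
Let $K\subseteq\SP^n$ be a centrally-symmetric convex body with center $e$, and let $Z_K\subseteq e^\perp$ have support function $h_K$. Then
\[\Gamma_sK=p(Z_K)\qquad\mbox{and}\qquad\sigma(\Gamma_s^*K)=\Phi(\one_K).\]
\end{prop}

\noindent{\it Proof.} The reflection $v\mapsto v^e$ preserves $K$, $\sigma$, and $e\cdot v$, and changes the sign of $\bar v$. Thus, by (\ref{eq:diff}),
\[\int_{K\cap\SP_u^+}v\,d\sigma(v)=\frac{\tau(K)}{2}\,\big(e+Dh_K(u)\big),\qquad u\in\SP_e.\]
The centroids $c_s(K\cap\SP_u^+)=p(Dh_K(u))$ therefore form exactly the set $p(\bd Z_K)$. This shows that $\Gamma_sK$ is well defined and equal to $p(Z_K)$. The point $-(\cos r)e+(\sin r)u$ belongs to the polar of $p(Z_K)$ if and only if $h_K(u)\sin r\leq\cos r$, that is, $r\leq\arccot h_K(u)$. Integration in polar coordinates about $-e$ gives the second claim. \hfill$\blacksquare$

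\vspace{0.3cm}

The following estimate is the key to Theorem \ref{thm:main}.

\begin{lem}\label{lem:grad}
If $a\in C^1(\SP_e)$ is even, then
\[\|\nabla Ta\|_\infty\leq\frac1n\int_{\SP_e}\|\nabla a\|\,d\theta.\]
\end{lem}

\noindent{\it Proof.} Let $u,w\in\SP_e$ be orthogonal. Write $s=u\cdot\theta$ and $t=w\cdot\theta$, and let $H$ be the hemisphere $\{s\geq0\}$ of $\SP_e$. By (\ref{eq:diff}) and the evenness of $a$,
\[w\cdot\nabla Ta(u)=2\int_H t\,a\,d\theta.\]
Consider the tangent vector fields
\[V=w-t\theta,\qquad W=sw-tu,\qquad X=V-(1-s)W.\]
The field $V$ is the gradient of the linear function $t$, so $\dv V=-(n-1)t$. The field $W$ generates a rotation, so $\dv W=0$. Since $W\cdot\nabla s=W\cdot u=-t$, we obtain
\[\dv X=-nt.\]
From $\|V\|^2=1-t^2$, $V\cdot W=s$, and $\|W\|^2=s^2+t^2$, we also obtain
\[\|X\|^2=\big(1-s(1-s)\big)^2-s(2-s)\,t^2\leq1\qquad\mbox{on } H.\]
On the boundary $\{s=0\}$ of $H$, the outer normal is $-u$ and $X\cdot u=t$. Because $ta$ is odd, the total flux of $aX$ through this boundary is zero. The divergence theorem now yields
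\[2\int_H t\,a\,d\theta=\frac2n\int_H X\cdot\nabla a\,d\theta\leq\frac2n\int_H\|\nabla a\|\,d\theta=\frac1n\int_{\SP_e}\|\nabla a\|\,d\theta.\]
As $u$ and $w$ were arbitrary, the lemma follows. \hfill$\blacksquare$

\vspace{0.3cm}

The field $V$ alone would give the constant $\frac{1}{n-1}$. The rotational term improves it to $\frac1n$, which is the value needed below.

\section{Proofs of the main results}

We begin with the approximation theorem and then turn to the inequality, whose proof is independent of it.

\vspace{0.3cm}

\noindent{\it Proof of Theorem \ref{thm:approx}.} Almost surely, $e\cdot U_i>0$ for all $i$. Put $b_N=\sum_{i=1}^Ne\cdot U_i$. The sums $v_1+\cdots+v_N$ with $v_i\in\{U_i,U_i^e\}$ are the vectors $b_Ne\pm\bar U_1\pm\cdots\pm\bar U_N$. Hence $\Gamma_{s,e}(U_1,\ldots,U_N)=p(Z_N)$, where $Z_N=b_N^{-1}\conv\{\pm\bar U_1\pm\cdots\pm\bar U_N\}$ has support function
\[x\mapsto\frac{1}{b_N}\sum_{i=1}^N|x\cdot U_i|.\]
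By the strong law of large numbers, almost surely $b_N/N\to\tau(K)/\sigma(K)>0$ and these functions converge to $h_K$ on a countable dense subset of $\SP_e$. They are $(N/b_N)$-Lipschitz, so the convergence is uniform on $\SP_e$. Thus $Z_N\to Z_K$ and, since $p$ is Lipschitz, $p(Z_N)\to p(Z_K)=\Gamma_sK$. \hfill$\blacksquare$

\vspace{0.3cm}

We prove Theorem \ref{thm:main} in the following more general form, which assumes neither convexity nor symmetry.

\begin{theorem}\label{thm:general}
Let $0<m\leq\tau(\SP_e^+)$, and let $\mathcal{F}_m$ be the set of measurable functions $f:\SP_e^+\to[0,1]$ with $\int f\,d\tau=m$. Then $\Phi$ attains its maximum on $\mathcal{F}_m$. Up to null sets, the only maximizer is the indicator function of the cap centered at $e$ with $\tau$-measure $m$.
\end{theorem}

\noindent{\it Proof.} If $m=\tau(\SP_e^+)$, then $f=1$ is the only competitor, so assume $m<\tau(\SP_e^+)$. The set $\mathcal{F}_m$ is bounded, closed, and convex in $L^2(\SP_e^+,\sigma)$, hence weakly sequentially compact. If $f_j\to f$ weakly in $\mathcal{F}_m$, then $h_{f_j}\to h_f$ pointwise, and $\Phi(f_j)\to\Phi(f)$ by dominated convergence. So a maximizer exists.

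Let $f$ be any maximizer. For $\lambda>0$, define functions on $\SP_e$ by
\[h=h_f,\qquad g=-F'(h)=(1+h^2)^{-\frac{n+1}{2}},\qquad k=\frac1\lambda\,Tg,\qquad\rho=\arccot k.\]
All four are positive, even, and of class $C^1$, and $\rho<\frac\pi2$. Let $M\subseteq\SP_e^+$ be the set given in polar coordinates by $r\leq\rho(\theta)$. As $\lambda$ runs from $0$ to $\infty$, its $\tau$-measure increases continuously from $0$ to $\tau(\SP_e^+)$. We fix $\lambda$ such that
\begin{equation}\label{eq:mass}
\tau(M)=\frac1n\int_{\SP_e}\sin^n\rho\,d\theta=m.
\end{equation}

\emph{Step 1: $f=\one_M$ almost everywhere.} We use, in this order, the maximality of $f$, the convexity of $F$, Fubini's theorem with $|u\cdot v|=|u\cdot\theta|\sin r$, and the identity $\int(f-\one_M)\cos r\,d\sigma=m-m=0$. This gives
\begin{align*}
0\geq\Phi(\one_M)-\Phi(f)&\geq\int_{\SP_e}g\,(h-h_M)\,du\\
&=\frac\lambda m\int_{\SP_e^+}(f-\one_M)\,k(\theta)\sin r\,d\sigma\\
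&=\frac\lambda m\int_{\SP_e^+}(f-\one_M)\big(k(\theta)\sin r-\cos r\big)\,d\sigma.
\end{align*}
In the last integrand, the second factor is negative where $r<\rho(\theta)$, and there $f-\one_M\leq0$. It is positive where $r>\rho(\theta)$, and there $f-\one_M\geq0$. Hence $f=\one_M$ almost everywhere. Computing $h=h_M$ in polar coordinates, we arrive at the two equations
\begin{equation}\label{eq:system}
h=\frac1m\,Ta,\qquad k=\frac1\lambda\,Tg,\qquad\mbox{where}\quad a(\theta)=\int_0^{\rho(\theta)}\sin^nr\,dr.
\end{equation}

\emph{Step 2: $M$ is a cap.} Since $\nabla\rho=-\sin^2\rho\,\nabla k$, the chain rule gives
\[\|\nabla a\|\leq\sin^n\rho\,\|\nabla k\|\qquad\mbox{and}\qquad\|\nabla g\|\leq(n+1)\,gh\,\|\nabla h\|.\]
Applying Lemma \ref{lem:grad} to both equations in (\ref{eq:system}) and using (\ref{eq:mass}), we find
\begin{equation}\label{eq:contract}
\|\nabla h\|_\infty\leq\|\nabla k\|_\infty\leq q\,\|\nabla h\|_\infty,\qquad\mbox{where}\quad q=\frac{n+1}{n\lambda}\int_{\SP_e}gh\,du.
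\end{equation}
To estimate $q$, note that the cosine is strictly decreasing on $[0,\rho]$, so that
\[(n+1)\,a\cos\rho<(n+1)\int_0^\rho\sin^nr\cos r\,dr=\sin^{n+1}\rho.\]
Moreover, (\ref{eq:system}) and Fubini's theorem give
\[m\int_{\SP_e}gh\,du=\int_{\SP_e}a\,Tg\,d\theta=\lambda\int_{\SP_e}a\cot\rho\,d\theta.\]
Therefore, again by (\ref{eq:mass}),
\[q=\frac{n+1}{nm}\int_{\SP_e}a\cot\rho\,d\theta<\frac{1}{nm}\int_{\SP_e}\sin^n\rho\,d\theta=1.\]
Now (\ref{eq:contract}) forces $\nabla k=0$. Since $n\geq2$, the sphere $\SP_e$ is connected. Thus $k$ and $\rho$ are constant, and $M$ is a cap centered at $e$. \hfill$\blacksquare$

\vspace{0.3cm}

\noindent{\it Proof of Theorem \ref{thm:main}.} By Proposition \ref{prop:formula} and Theorem \ref{thm:general} with $m=\tau(K)$,
\[\sigma(\Gamma_s^*K)=\Phi(\one_K)\leq\Phi(\one_{C_K^\tau})=\sigma(\Gamma_s^*C_K^\tau).\]
Equality holds exactly when $K$ and $C_K^\tau$ differ by a null set. Each is the closure of its interior, so this means $K=C_K^\tau$. \hfill$\blacksquare$

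\vspace{0.3cm}

We end with two remarks on the scope of the method. First, Step 2 is specific to the sphere. The Euclidean problem is invariant under volume preserving linear maps, so its maximizers include all centered ellipsoids of the given volume, and no estimate like (\ref{eq:contract}) with $q<1$ can hold for them.

Second, it is asked in \textbf{\cite{BHPS}} whether $C_K^\tau$ may be replaced in Theorem \ref{thm:main} by the cap $C_K^\sigma$ with the same spherical volume as $K$, and whether $\sigma(\Gamma_sK)\geq\sigma(\Gamma_sC_K^\sigma)$. The argument above does not settle these two questions.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BHPS}
F. Besau, T. Hack, P. Pivovarov, and F.E. Schuster, \emph{Spherical centroid bodies}, arXiv:1902.10614 (we refer to the version of February 2019).

\bibitem{Burton}
G.R. Burton, \emph{Rearrangements of functions, maximization of convex functionals, and vortex rings}, Math.\ Ann.\ {\bf 276} (1987), 225--253.

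\bibitem{CFPP}
D. Cordero-Erausquin, M. Fradelizi, G. Paouris, and P. Pivovarov, \emph{Volume of the polar of random sets and shadow systems}, Math.\ Ann.\ {\bf 362} (2015), 1305--1325.

\bibitem{DKY}
S. Dann, J. Kim, and V. Yaskin, \emph{Busemann's intersection inequality in hyperbolic and spherical spaces}, Adv.\ Math.\ {\bf 326} (2018), 521--560.

\bibitem{GHS}
F. Gao, D. Hug, and R. Schneider, \emph{Intrinsic volumes and polar sets in spherical space}, Math.\ Notae {\bf 41} (2003), 159--176.

\bibitem{Gardner}
R.J. Gardner, \emph{Shadow systems and $L^p$-centroid bodies}, arXiv:2612.18950.

\bibitem{Ivaki}
M.N. Ivaki, \emph{The second mixed projection problem and the projection centroid conjectures}, J.\ Funct.\ Anal.\ {\bf 272} (2017), 5144--5161.

\bibitem{LL}
E.H. Lieb and M. Loss, \emph{Analysis}, Second edition, Graduate Studies in Mathematics 14, Amer.\ Math.\ Soc., Providence, 2001.

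\bibitem{LW}
Y. Lin and Y. Wu, \emph{Petty projection inequality on the sphere and on the hyperbolic space}, arXiv:2406.13428.

\bibitem{LZ}
E. Lutwak and G. Zhang, \emph{Blaschke--Santal\'o inequalities}, J.\ Differential Geom.\ {\bf 47} (1997), 1--16.

\bibitem{MSY}
E. Milman, S. Shabelman, and A. Yehudayoff, \emph{Fixed and periodic points of the intersection body operator}, arXiv:2408.08171.

\bibitem{PP}
G. Paouris and P. Pivovarov, \emph{A probabilistic take on isoperimetric-type inequalities}, Adv.\ Math.\ {\bf 230} (2012), 1402--1422.

\bibitem{Petty}
C.M. Petty, \emph{Centroid surfaces}, Pacific J.\ Math.\ {\bf 11} (1961), 1535--1547.

\bibitem{Reuter}
C. Reuter, \emph{Local fixed point results for centroid body operators}, arXiv:2312.10574.

\bibitem{Schneider}
R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, Second expanded edition, Cambridge University Press, Cambridge, 2014.

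\end{thebibliography}

\end{document}
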